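\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[british]{babel}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{constr}[subsection]{Construction}
\newtheorem{exa}[subsection]{Example}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
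\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\blambda}{\boldsymbol\lambda}
\newcommand{\ltau}{{}^{\tau}}
\newcommand{\riso}{\xrightarrow{\sim}}

\title[Complete families of shtukas and motives]{On complete families of $\mathcal{D}^\times$-shtukas and of pure Anderson motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Dcal$ be a maximal order in a central division algebra $D$ over a global function field. We show that a complete family of $\Dcal^\times$-shtukas with fixed unramified legs has dimension at most half that of the moduli stack, plus an explicit constant given by the local invariants of $D$. For simple zeros and poles over distinct closed points, we find the maximal dimension exactly. We also determine the maximal dimension of a complete family of pure Anderson motives of any given rank and Hodge type. These results answer function field counterparts of the problem of complete subvarieties in the moduli space of abelian varieties.
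\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}
When a moduli space is not proper, it is a classical problem to find the largest dimension of a complete subvariety. For the moduli space $\mathsf A_g$ of principally polarised abelian varieties in characteristic $p$, the answer is $g(g-1)/2$. The locus of $p$-rank zero is complete of this dimension by Oort \cite{Oort} and Koblitz \cite{Koblitz}, and van der Geer \cite{vdG} deduced the matching upper bound from the vanishing of the top Chern class of the Hodge bundle. In characteristic zero the maximum is smaller for $g\geq3$, by Keel and Sadun \cite{KS}, and it was determined in \cite{GMST}.

This paper treats the same problem over function fields. Let $X$ be a smooth projective geometrically connected curve over $\FF_q$ with function field $F$. Let $D$ be a central division algebra of dimension $n^2>1$ over $F$, with a maximal order $\Dcal$, and put $U\coloneqq X\setminus\Ram(D)$. Let $\blambda=(\lambda_1,\dots,\lambda_r)$ be a tuple of dominant coweights of $\mathrm{GL}_n$ of total degree zero. The fibres over $U^r$ of the moduli stack $\Sht^{\leqslant\blambda}_{\Dcal^\times}$ of iterated $\Dcal^\times$-shtukas have dimension $2\langle\rho,\blambda\rangle$, where
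\[
\langle\rho,\blambda\rangle\coloneqq\sum_{i=1}^r\sum_{j=1}^n\Big(\frac{n+1}2-j\Big)\lambda_{i,j}.
\]
Writing $[-]\in[0,1)$ for the fractional part, define positive integers
\[
\ell_m\coloneqq\sum_{w\in\Ram(D)}[m\inv_w(D)]\qquad(0<m<n).
\]
The following theorem says when the stack itself is proper.

\begin{thm}[{Lau, \cite[Theorem~A]{Lau}}]\label{Lau-thm}
The quotient of $\Sht^{\leqslant\blambda}_{\Dcal^\times}|_{U^r}$ by an id\`ele of positive degree is proper over $U^r$ exactly when $\ell_m>\sum_i\sum_{j\leq n-m}\lambda_{i,j}$ for all $0<m<n$.
\end{thm}

Choi, Kim and Park \cite{CKP} proved that the same inequalities govern properness over $X^r$. For a given $D$ they fail once $\langle\rho,\blambda\rangle$ is large, and to our knowledge the size of complete subvarieties has not been determined in that range. Let $e_w$ be the index of $D$ at $w$, and set
\[
g(D)\coloneqq\sum_{m=1}^{n-1}(\ell_m-1)=1-n+\frac n2\sum_{w\in\Ram(D)}\Big(1-\frac1{e_w}\Big).
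\]
By a \emph{complete family} we mean a family with constant legs and maximal variation over a projective variety; see \S\ref{ssec:conventions}. A leg is a \emph{simple pole} or a \emph{simple zero} if its coweight is $(1,0,\dots,0)$ or $(0,\dots,0,-1)$, respectively.

\begin{thm}[Theorem~\ref{thm:division}]\label{main-thm}
Consider complete families of $\Dcal^\times$-shtukas with legs in $U$.
\begin{enumerate}
\item A complete family bounded by $\blambda$ has dimension at most $\langle\rho,\blambda\rangle+g(D)$.
\item If the legs are $s$ simple poles and $s$ simple zeros, then a complete family has dimension at most
\begin{equation}\label{eq:main}
s(n-1)+\max\sum_{m=1}^{n-1}c_m,
\end{equation}
where the maximum is over the sequences of integers satisfying
\begin{equation}\label{eq:sequences}
c_0=c_n=0,\qquad c_m<\ell_m\quad(0<m<n),\qquad\sum_{m=1}^n|c_m-c_{m-1}|\leq2s.
\end{equation}
The bound \eqref{eq:main} is attained whenever the legs lie over pairwise distinct closed points of $U$. It equals the bound in \textup{(1)} if $s\geq g(D)$.
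\end{enumerate}
\end{thm}

The number \eqref{eq:main} is the full dimension $2s(n-1)$ precisely when $\ell_m>s$ for all $m$, in agreement with Theorem~\ref{Lau-thm}. For a quaternion algebra ramified at $2\ell$ places, it is $\min(2s,\,s+\ell-1)$.

The closest analogues of abelian varieties are the pure motives of Anderson \cite{Anderson}. Let $A$ be the ring of functions on $X$ regular outside a closed point $\infty$. For Drinfeld $A$-modules the moduli space is affine \cite{Drinfeld:Elliptic}. The general answer is as follows.

\begin{thm}[Theorem~\ref{thm:motives}]\label{motive-thm}
Let $\lambda$ be a dominant coweight of $\mathrm{GL}_n$ of degree $d$. A complete family of pure $A$-motives of rank $n$, with Hodge type bounded by $\lambda$, has dimension at most
\[
\langle\rho,\lambda\rangle-\frac{n-\gcd(n,d)}2 .
\]
This bound is attained in every finite $A$-characteristic.
\end{thm}

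For $\lambda=(1^d,0^{n-d})$ with $d$ prime to $n$, the maximum is $(d-1)(n-d-1)/2$, whereas the number of moduli is $d(n-d)$. The upper bounds in both theorems hold for all positions of the legs in $U$ (respectively, in $\Spec A$). For generic legs, which correspond to characteristic zero, we do not determine the exact maximum.

We now describe the proof. As in \cite{vdG}, the upper bounds come from the vanishing of certain products of Chern classes (Theorem~\ref{thm:relations}). Such tautological classes were studied by Feng, Yun and Zhang \cite{FYZ}, whose relations define a ring with Poincar\'e duality in the full dimension. We need further relations, which detect the failure of properness. To find them, we regard a $\Dcal^\times$-shtuka as a shtuka of rank $n$ with fractional slopes at $\Ram(D)$. We compare it with auxiliary shtukas of rank $m<n$ whose slopes there have been rounded up. There are no homomorphisms from the latter to the former, and this forces an Euler class to vanish.

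The difficulty is that this Euler class has to be integrated over the auxiliary moduli space, which need not be proper. We compactify it by degenerate shtukas on which Frobenius is not nilpotent, and show that the relevant intersection number is concentrated in the interior. The tool for this is that the local degrees of a degenerate shtuka are integers, are bounded below, and add up to zero. That argument is due to Lau \cite{Lau} and, in the form summed over all places, to Choi, Kim and Park \cite{CKP}. It also yields the complete families in Theorem~\ref{main-thm}(2).

We fix notation in \S\ref{sec-notation}, and in \S\ref{sec-shtuka} we introduce twisted shtukas, which cover both theorems. Hasse invariants are the subject of \S\ref{sec-hasse}, and degenerations that of \S\ref{sec-degen}. We establish the relations in \S\ref{sec-relations} and deduce the two theorems in \S\ref{sec-bounds}.

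\section{Notations and Preliminaries}\label{sec-notation}
\subsection{General conventions}\label{ssec:conventions}
All base schemes are over $\Fb$, and $X\times S$ is the product over $\FF_q$. Put $\tau\coloneqq\id_X\times\Frob_{q,S}$, and write $\ltau(-)$ for pullback by $\tau$. For $x\in X(S)$ put $\tau x\coloneqq x\circ\Frob_{q,S}$, so that $\ltau\Ocal(x)=\Ocal(\tau x)$.

Varieties are integral and defined over an algebraically closed field. An \emph{alteration} is a projective, surjective, generically finite morphism of varieties. A \emph{complete family} of dimension $d$ is a family with constant legs over a projective variety $Z$ of dimension $d$, such that each isomorphism class occurs only finitely often on some dense open subset of $Z$. By Chow's lemma, every proper integral substack of a fibre of the moduli stack gives a complete family of the same dimension.

Chow groups have rational coefficients, and we use intersection theory as in \cite{Fulton}.

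\subsection{$\varphi$-spaces and slopes}
Let $k\supset\Fb$ be algebraically closed. A \emph{$\varphi$-space} over $k$ is a finite-dimensional vector space $V$ over the function field of $X\times k$, with a $\tau$-linear bijection $\varphi$. It is \emph{irreducible} if it has no $\varphi$-stable subspace other than $0$ and $V$. If $\varphi$ is any $\tau$-linear endomorphism, then its \emph{stable image} $\varphi^{\dim V}(V)$ is a $\varphi$-space, which is zero if and only if $\varphi$ is nilpotent.

Let $v$ be a closed point of $X$ with uniformiser $\varpi$. Then $\Phi_v\coloneqq\varphi^{\deg v}$ acts semilinearly on the completion of $V$ at a point over $v$. We write $\nu_{v,1}\leq\nu_{v,2}\leq\cdots$ for its slopes \cite[Appendix~B]{LRS}, normalised so that $\varpi$ has slope $1$. Their sum $\deg_v(V)$ is an integer: it is the sum of the orders of $\det\varphi$, in any basis of $V$, at the points over $v$. Hence
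\begin{equation}\label{eq:product}
\sum_v\deg_v(V)=0\qquad\text{if }k=\Fb.
\end{equation}

\subsection{Flagged bundles}
Fix a finite non-empty set $R$ of closed points of $X$, and a point $y_w\in X(\Fb)$ over each $w\in R$. From now on $U\coloneqq X\setminus R$.

A \emph{flagged bundle} of rank $n$ on $X\times S$ is a vector bundle $\Ecal$ together with a full flag in $\Ecal|_{z\times S}$ for every $z\in X(\Fb)$ over $R$. The flag at $z$ amounts to an increasing periodic chain $\Ecal(tz)$ indexed by $t\in\frac1n\ZZ$. We extend it to $t\in\QQ$ by rounding down. This defines $\Ecal(\theta)$ for every $\QQ$-divisor $\theta$ supported over $R$.

Let $\Acal$ be another flagged bundle, of any rank. A map $\Acal(\delta')\to\Ecal(\delta)$ is \emph{filtered} if it sends $\Acal(\delta'+\theta)$ into $\Ecal(\delta+\theta)$ for all $\theta$. We write $\sHom(\Acal,\Ecal)$ for the sheaf of filtered maps. Splitting the flags locally, one sees that it is a vector bundle whose formation commutes with base change.

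\section{Moduli stacks of twisted shtukas}\label{sec-shtuka}
Fix $n\geq1$ and a $\QQ$-divisor $\delta=\sum_{w\in R}\sigma_wy_w$ with $\sigma_w\in\frac1n\ZZ$.

\begin{defn}\label{def:shtuka}
A \emph{$\delta$-shtuka} of rank $n$ over $S$ consists of legs $x_1,\dots,x_r\in U(S)$ and a diagram of flagged bundles of rank $n$
\[
\Ecal_0\dashrightarrow\Ecal_1\dashrightarrow\cdots\dashrightarrow\Ecal_r\xleftarrow{\ \alpha\ }(\ltau\Ecal_0)(\delta).
\]
Here the $i$th dashed arrow is an isomorphism of flagged bundles away from $x_i$, and $\alpha$ is a filtered isomorphism. We write $\varphi\colon\ltau\Ecal_0\dashrightarrow\Ecal_0$ for the resulting rational map, and also for the associated $\tau$-linear map.

The leg $x_i$ is a \emph{simple pole} (respectively, a \emph{simple zero}) if $\Ecal_{i-1}\subset\Ecal_i$ (respectively, $\Ecal_{i-1}\supset\Ecal_i$) and the quotient is a line bundle $\Lcal_i$ on the graph of $x_i$. We then put $\xi_i\coloneqq c_1(\Lcal_i)$. Over a variety, the shtuka is \emph{bounded by $\blambda$} if the $i$th modification has relative position at most $\lambda_i$ at every point, a simple pole having position $(1,0,\dots,0)$. Thus $\sum_i\deg\lambda_i=n\deg\delta$.
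\end{defn}

At a geometric point, the $\varphi$-space of a $\delta$-shtuka is isoclinic of slope $\sigma_w$ at each $w\in R$. It has slope zero at every other closed point that lies under no leg.

\begin{exa}\label{exa:Morita}
We recall how $\Dcal^\times$-shtukas fit into this framework, with $R=\Ram(D)$. By Tsen's theorem, $D\otimes\Fb=\End(V)$ for an $n$-dimensional space $V$ over $F\otimes\Fb$. At a point over $w$, the lattices stable under $\Dcal\otimes\Fb$ form a chain of period $e_w$ whose steps have length $n/e_w$. So $\Dcal\otimes\Fb$ is the sheaf of filtered endomorphisms of a bundle $\Vcal$ equipped with chains indexed by $\frac1{e_w}\ZZ$. The functor $\Ecal\mapsto\sHom(\Vcal,\Ecal)$ identifies bundles with chains of this type with locally free right $\Dcal$-modules of rank one.

By the Skolem--Noether theorem, the action of $\tau$ on $D\otimes\Fb$ comes from a $\tau$-linear bijection of $V$. It identifies $(\ltau\Vcal)(\delta)$ with $\Vcal$ for a $\QQ$-divisor $\delta$ of degree zero. Twisting $\Vcal$ and rescaling the bijection change $\delta$ by divisors $\theta-\tau\theta$ and by principal divisors. By Lang's theorem for $\Pic^0$, we may therefore take $\delta=\sum\sigma_wy_w$. At $w$, the space $V$ is isoclinic of slope $\sigma_w$ with endomorphism algebra $D_w$. Hence $\sigma_w\equiv-\inv_w(D)\bmod\ZZ$, and
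\begin{equation}\label{eq:ell}
\sum_w\lceil m\sigma_w\rceil=\ell_m.
\end{equation}

Thus a $\Dcal^\times$-shtuka with legs in $U$ is a diagram as in Definition~\ref{def:shtuka}, with partial flags in place of full ones. Frobenius permutes the graded pieces over $w$ transitively. Refining to full flags compatible with $\alpha$ means choosing a Frobenius-stable flag in one such piece for each $w$, which is a finite \'etale surjective cover. So complete families of $\Dcal^\times$-shtukas and of $\delta$-shtukas have the same possible dimensions.
\end{exa}

\begin{constr}\label{constr:isoclinic}
Let $x_i\in U(\Fb)$ and $a_i\in\ZZ$ satisfy $\sum a_i=n\deg\delta$. By weak approximation, there is a cover $\pi\colon X'\to X$ of degree $n$ which is totally ramified over $R$ and over the closed points under the $x_i$. For a point $z$ over one of these, let $z'$ be its preimage. By Lang's theorem there is a line bundle $\Ncal$ on $X'\times\Fb$ with
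\[
\Ncal\Big(\sum a_ix_i'\Big)\cong(\ltau\Ncal)\Big(\sum n\sigma_wy_w'\Big).
\]
The bundles $\Ecal_i\coloneqq\pi_*\Ncal(a_1x'_1+\dots+a_ix_i')$, with the flags given by multiples of $z'$, form a $\delta$-shtuka over $\Fb$. It is isoclinic at every closed point. If $a_i=1$ or $a_i=-1$, then $x_i$ is a simple pole or a simple zero, respectively.
\end{constr}

\subsection{Simple zeros and poles}
For the rest of this section every leg is a simple pole or a simple zero, according to a fixed pattern. The resulting moduli stack $\Sht$ is a separated Deligne--Mumford stack, locally of finite type. This follows from \cite[Theorem~3.15]{ARH}, since it is closed in a stack of shtukas of Iwahori level with additional legs at the $y_w$. It is smooth over $U^r$ of relative dimension $r(n-1)$, by the usual argument \cite[\S I.2]{Lafforgue}: given $\Ecal_r$ and the legs, the chains form an iterated $\mathbb P^{n-1}$-bundle, and Frobenius has zero differential.

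Let $N\subset U$ be a finite subscheme. A \emph{level structure} is a trivialisation of $\Ecal_0|_{N\times S}$ which turns $\varphi$ into $\tau$. For an open substack $\Ucal\subset\Sht$, level structures define a finite \'etale cover $\Ucal_N$ of $\Ucal|_{(U\setminus N)^r}$.

The next two lemmas follow standard arguments; \emph{cf.} \cite[Proposition~2.16]{Varshavsky} and \cite[\S4.2]{Laumon}.

\begin{lem}\label{lem:ample}
Let $\Ucal\subset\Sht$ be a quasi-compact open substack, and $x$ a geometric point of $U^r$. There is an $N$ disjoint from $x$ such that $\Ucal_N$ is a quasi-projective scheme, and such that some $\QQ$-linear combination of the $\xi_i$ is ample on its fibre over $x$.
\end{lem}
\begin{proof}
Let $\Fcal$ run through the bundles $\Ecal_i$ and $\Ecal_0(tz)$ with $-1<t\leq0$. Choose a very ample $\Ocal(1)$ on $X$ and $c>0$ with the following properties at all points of $\Ucal$. The bundle $\Fcal(1)$ is globally generated and has no $H^1$, and the kernel of $H^0(\Fcal(1))\otimes\Ocal(c)\to\Fcal(1+c)$ is globally generated. Take $N$ so large that $H^0(\Fcal(1+c)(-N))=0$.

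A level structure embeds $H^0(\Fcal(1))$ in the fixed space $H^0(N,\Ocal(1))^n$. The image determines the kernel of $H^0(\Fcal(1))\otimes H^0(\Ocal(c))\to H^0(\Fcal(1+c))$, and hence determines $\Fcal$ with its trivialisation over $N$. These images also determine the inclusions among the $\Fcal$. An automorphism of $\Fcal$ that is trivial over $N$ is trivial, so $\alpha$ is determined too. Thus $\Ucal_N$ is a separated algebraic space with a quasi-finite map to a product of $U^r$ and Grassmannians. It is therefore quasi-projective, and $\bigotimes_\Fcal\det R\Gamma(\Fcal(1))^{-1}$ is ample on its fibres.

The map $\alpha$ identifies the $q$th power of each graded piece of the flags with another graded piece, so these line bundles are torsion. On a fibre, the classes $c_1(\det R\Gamma(\Fcal(1)))$ therefore differ from $\eta\coloneqq c_1(\det R\Gamma(\Ecal_0(1)))$ by signed sums of the $\xi_i$. Finally, $\alpha$ gives $q\eta=\eta+\sum\pm\xi_i$.
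\end{proof}

\begin{lem}\label{lem:bounded}
The points of $\Sht$ with irreducible $\varphi$-space and given $\deg\Ecal_0$ lie in a quasi-compact open substack.
\end{lem}
\begin{proof}
The map $\varphi$ sends $\ltau\Ecal_0$ into $\Ecal_0(\Delta)$, for an effective divisor $\Delta$ whose degree is bounded in terms of $r$ and $\delta$. Suppose two consecutive Harder--Narasimhan slopes of $\Ecal_0$ differ by more than $\deg\Delta$, and let $\Fcal$ be the corresponding subbundle. Then $\ltau\Fcal\to(\Ecal_0/\Fcal)(\Delta)$ vanishes, so the $\varphi$-space is reducible. Hence the bundles $\Ecal_0$ in question form a bounded family. The lemma follows, as $\Sht$ is of finite type over the stack of vector bundles.
\end{proof}

\section{Hasse invariants}\label{sec-hasse}
We need Hasse invariants for a Frobenius that may fail to be invertible. Let $Q$ be a power of $q$. Let $M\subset M'\subset\varpi^{-1}M$ be locally free $\Ocal_S[[\varpi]]$-modules of rank $n$ such that $\Lcal\coloneqq M'/M$ is a line bundle on $S$. Let $\Phi\colon M\to M'$ be semilinear for the map that fixes $\varpi$ and is the $Q$-Frobenius on $\Ocal_S$.

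Let $W_j\subset S$ be the locus where $\Phi^i(\varpi M')\subset M$ for all $0\leq i\leq j$, so that $W_0=S$. Over $W_{j-1}$ we have
\[
\Phi^j(\varpi M')\subset M'\quad\text{and}\quad\Phi^j(\varpi M)\subset\Phi^{j-1}(\varpi M')\subset M.
\]
Thus $\Phi^j$ induces a $Q^j$-linear map $\varpi M'/\varpi M\to M'/M$. In other words, $W_j$ is the zero scheme in $W_{j-1}$ of a section of $\Lcal^{1-Q^j}$, which we call the $j$th \emph{Hasse invariant}.

\begin{lem}\label{lem:hasse}
The following hold at a geometric point of $S$.
\begin{enumerate}
\item\label{hasse:height} Suppose $\Phi\colon M\to M'$ is bijective. Then there is an integer $1\leq h\leq n$, the \emph{height}, such that $\Phi$ has slope $-1/h$ with multiplicity $h$, and all other slopes are zero. The point lies in $W_j$ if and only if $h>j$.
\item\label{hasse:dichotomy} Suppose the point lies in $W_{n-1}$. Then either $\Phi\colon M\to M'$ is bijective, or $\Phi^jM\subset\varpi^{-1}M$ for all $j$.
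\end{enumerate}
\end{lem}
\begin{proof}
For (\ref{hasse:height}), write $M=M_1\oplus M_0$, with $\Phi^{-1}$ bijective on $M_1$ and topologically nilpotent on $M_0$. Let $h$ be the rank of $M_0$. Then $\Phi^{-h}M_0\subset\varpi M_0$, and equality holds because $\Phi^{-1}M_0$ has colength one in $M_0$. This gives the slopes. Moreover, $\Phi^j(\varpi M')\subset M$ is equivalent to $\Phi^{j+1}M_0\subset\Phi^hM_0$, that is, to $j<h$.

For (\ref{hasse:dichotomy}), the second alternative holds if $\Phi^j(\varpi M')\subset M$ for all $j$. Otherwise let $j\geq n$ be the first exponent for which this fails, and let $a$ generate $\varpi M'/\varpi M$. Then $\Phi^ja\notin M$. The elements $a,\Phi a,\dots,\Phi^{j-1}a$ of $M$ are linearly independent modulo $\varpi$: applying $\Phi^{j-i}$ to a relation whose last non-zero term is $\Phi^ia$ would give $\Phi^ja\in M$. So $j=n$, and they form a basis of $M$. Now $\varpi^{-1}a,\Phi a,\dots,\Phi^{n-1}a$ is a basis of $M'$, in which the first coordinate of $\Phi^na$ is a unit. Hence $\Phi$ is bijective.
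\end{proof}

We apply this at a constant simple pole $x_i\in U(\Fb)$ over a closed point $v$ that lies under no other leg. There $M$ and $M'$ are the completions of $\Ecal_{i-1}$ and $\Ecal_i$ at $x_i$, and $\Phi=\Phi_v$. For a simple zero, we define the height and the loci $W_j$ by means of the dual shtuka. A simple zero of height $h$ thus has slope $1/h$ with multiplicity $h$.

\section{Degenerations}\label{sec-degen}
In this section all legs are simple zeros or poles.

\begin{defn}
A \emph{degenerate $\delta$-shtuka} is a diagram as in Definition~\ref{def:shtuka}, with $\sum_i\deg\lambda_i=n\deg\delta$, in which $\alpha$ is only required to be a filtered map such that $\varphi$ is not nilpotent at any geometric point of the base.
\end{defn}

If $\varphi$ is bijective at a point of the base, then $\alpha$ is a filtered isomorphism near that point, by comparison of degrees. The next proposition is a version in families of Drinfeld's theorem on admissible lattices \cite[Proposition~3.2]{Drinfeld:Cpct}. A \emph{cyclic section} of a $\delta$-shtuka over $S$ is a map $a\colon\Ocal(-c)\boxtimes\Ncal\to\Ecal_0$, with $\Ncal$ a line bundle on $S$, such that $a,\varphi a,\dots,\varphi^{n-1}a$ are linearly independent at the generic point of every fibre of $X\times S\to S$.

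\begin{prop}\label{prop:extension}
Let $S$ be a dense open subset of a quasi-projective variety $\overline S$ over $\Fb$. Consider a $\delta$-shtuka over $S$ which has a cyclic section, and whose legs extend to maps $\overline S\to U$. Then there is an alteration $\pi\colon T\to\overline S$, with $T$ normal, such that the pullback to $\pi^{-1}(S)$ extends to a degenerate $\delta$-shtuka over $T$.
\end{prop}
\begin{proof}
We start with $T=\overline S$, and repeatedly replace $T$ by a normal alteration. Let $K$ be its function field. Trivialise $\Ncal$ over $K$ and write
\[
\varphi^na=\sum_{j<n}b_j\,\varphi^ja,
\]
where the $b_j$ are rational functions on $X\times T$ and $b_0\neq0$.

Express each non-zero $b_j$ as a quotient of two elements of $F\otimes K$. Expand both in an $\FF_q$-basis of $F$, and blow up the two fractional ideals generated by the coefficients. Then, locally on $T$, the function $b_j$ is the product of an element of $K^\times$ and a function that is a unit at the generic point of every fibre. After adjoining roots, we may write this element as $\beta_j^{q^n-q^j}$, where $\beta_j$ is well defined up to a unit of $\Ocal_T$. After one more blow-up, the fractional ideal generated by the $\beta_j$ is invertible. Let $\beta$ be a local generator, and put $a'\coloneqq\beta^{-1}a$. Then
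\[
\varphi^na'=\sum_{j<n}\beta^{q^j-q^n}b_j\,\varphi^ja'.
\]
At the generic point of each fibre, all these coefficients are regular and at least one is a unit. Let $\Lambda$ be the vector bundle on $X\times T$ with local basis $a',\dots,\varphi^{n-1}a'$. At the generic point of each fibre, $\varphi$ preserves $\Lambda$ and the reduction of $\varphi^na'$ is non-zero. So the reduction of $\varphi$ is not nilpotent.

Choose an effective divisor $\Delta$ on $X\times K$ with $\Ecal_{0,K}\subset\Lambda_K(\Delta)$. Symmetric powers of $X$ and Quot schemes are projective. So we may assume that $\Delta$ extends to a relative divisor, and that $\Lambda_K(\Delta)/\Ecal_{0,K}$ extends to a quotient of $\Lambda(\Delta)$ that is finite and flat over $T$. The kernel is a vector bundle extending $\Ecal_{0,K}$, and it agrees with $\Lambda$ at the generic point of every fibre. The flags and the bundles $\Ecal_i$ are parametrised by a projective $T$-scheme, so we may assume that they extend as well.

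A point of codimension one of $X\times T$ either lies in $X\times K$ or is the generic point of a fibre. Therefore $\alpha$ is regular and filtered in codimension one, hence everywhere by normality.

It remains to compare the two families over $\pi^{-1}(S)$. The bundle $\Lambda$ does not change when $a$ is multiplied by an element of $K^\times$, so we may compute it with a local trivialisation of $\Ncal$. Then all $b_j$ are regular at the generic points of the fibres, and $b_0$ is a unit there. So $\beta$ is a unit. The two families thus agree in codimension one, hence everywhere over $\pi^{-1}(S)$.
\end{proof}

The following lemma is the local--global argument of \cite[\S3]{Lau} and \cite[\S6]{CKP}, with Newton polygons in place of Hodge polygons.

\begin{lem}\label{lem:degrees}
Consider a degenerate $\delta$-shtuka with constant legs over a variety $T$ over $\Fb$. Suppose that $\varphi$ is bijective at the geometric generic point, with slopes $\nu_{v,j}$ there. If the stable image of $\varphi$ at some point of $T(\Fb)$ has dimension $m$, then
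\[
\sum_v\lceil\nu_{v,1}+\dots+\nu_{v,m}\rceil\leq0.
\]
\end{lem}
\begin{proof}
Fix $v$, and put $c\coloneqq\nu_{v,1}+\dots+\nu_{v,m}$. This is the smallest generic slope of $\bigwedge^m\Phi_v$. So there is an integer $C$ such that, for all $j$, the matrix of $(\bigwedge^m\Phi_v)^j$ in a local basis is divisible by $\varpi^{\lceil jc\rceil-C}$ at the generic point. Its entries lie in $\Ocal_T((\varpi))$, so the same divisibility holds at every point. The stable image $V'$ therefore has $\deg_v(V')\geq c$. As $\deg_v(V')$ is an integer, the lemma follows from \eqref{eq:product}.
\end{proof}

We can now construct the auxiliary family.

\begin{prop}\label{prop:test}
Let $m\geq1$, and let $\delta'=\sum\sigma'_wy_w$ with $\sigma'_w\in\frac1m\ZZ$ and $p\coloneqq m\deg\delta'>0$. There exist a variety $T$ of dimension $pm$, projective over a dense open subset $B$ of $U^p\times\Fb$, and a degenerate $\delta'$-shtuka $\Acal_0\subset\dots\subset\Acal_p$ of rank $m$ over $T$, whose legs are simple poles given by $T\to B$, such that
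\[
\int_{T_\eta}u_1^{m-1}\cdots u_p^{m-1}\neq0.
\]
Here $T_\eta$ is the generic fibre of $T\to B$, and $u_i\coloneqq c_1(\Acal_i/\Acal_{i-1})$.
\end{prop}
\begin{proof}
Let $\Sht$ be the stack of $\delta'$-shtukas of rank $m$ with $p$ simple poles. Choose $b=(b_i)\in U^p(\Fb)$ over pairwise distinct closed points. Call a point of the fibre over $b$ \emph{supersingular} if all its legs have height $m$. Construction~\ref{constr:isoclinic} gives such a point. Supersingular points are isoclinic of slope $-1/m$ at $b_1$, so they are irreducible. By Lemma~\ref{lem:bounded}, those of the same degree as our point lie in a quasi-compact open substack $\Ucal$.

Take $N$ as in Lemma~\ref{lem:ample} for the point $b$, and put $B\coloneqq(U\setminus N)^p\times\Fb$. Let $S_0$ be a connected component of $\Ucal_N$ containing a supersingular point. It is a smooth quasi-projective variety of dimension $pm$. For large $c$, the direct image of $\Acal_0(c)$ on $S_0$ is a vector bundle of rank greater than $pm$. So some twist of it has a nowhere vanishing section. This section is cyclic over an open subset $S\subset S_0$, which contains all irreducible points of $S_0$. Choose a compactification $\overline S$ that is projective over $B$, and let $\pi\colon T\to\overline S$ be given by Proposition~\ref{prop:extension}.

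Let $\Xi\subset T_b$ be the intersection of the loci $W_{m-1}$ attached to the $p$ legs. We claim that
\begin{equation}\label{eq:interior}
\Xi\subset\pi^{-1}(S).
\end{equation}
Let $t\in\Xi(\Fb)$, and let $V'\neq0$ be the stable image of $\varphi$ at $t$. Since $\alpha$ is filtered, $\deg_w(V')\geq\sigma'_w\dim V'$ for $w\in R$, and $\deg_v(V')\geq0$ at every other closed point not under a leg. If the second alternative of Lemma~\ref{lem:hasse}(\ref{hasse:dichotomy}) held at every leg, then we would have $\deg_v(V')\geq0$ at the remaining points too. This contradicts \eqref{eq:product}, because $\deg\delta'>0$. Hence $\varphi$ is bijective at $t$.

A neighbourhood of $t$ therefore carries a $\delta'$-shtuka, which is supersingular at $t$. The generic level structure extends to this neighbourhood, as $T$ is normal. By the choice of $\Ucal$ and $S$, we obtain a morphism from a smaller neighbourhood of $t$ to $S$. It agrees with $\pi$ generically, hence everywhere. This proves \eqref{eq:interior}.

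Let $\Xi_S$ be the supersingular locus of $S$. Then $\Xi=\pi^{-1}(\Xi_S)$, so $\Xi_S$ is complete. On $\Xi_S$ the $m$th Hasse invariants vanish nowhere, so the line bundles $\Acal_i/\Acal_{i-1}$ are torsion. By Lemma~\ref{lem:ample}, the non-empty scheme $\Xi_S$ is finite.

Intersect $[T]$ successively with the $p$ divisors $x_i=b_i$, and then with the first $m-1$ Hasse invariants of each leg, regarded as pseudo-divisors \cite[\S\S2.2--2.3]{Fulton}. The result is a class in $\CH_0(\Xi)$. By conservation of number \cite[\S10.2]{Fulton}, its degree is
\[
\prod_{i=1}^p\prod_{j=1}^{m-1}(1-Q_i^j)\cdot\int_{T_\eta}u_1^{m-1}\cdots u_p^{m-1},
\]
where $Q_i$ is the order of the residue field of the closed point under $b_i$. By \eqref{eq:interior}, the class can be computed on $\pi^{-1}(S)$. By the projection formula, its image in $\CH_0(\Xi_S)$ is $\deg\pi$ times the class obtained in the same way from $[S]$. The latter has positive degree, since $\Xi_S$ is a non-empty finite scheme cut out locally by $pm$ equations in a smooth variety of dimension $pm$.
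\end{proof}

\section{Relations among Chern classes}\label{sec-relations}
In this section $\Ecal_0\subset\dots\subset\Ecal_r$ is a $\delta$-shtuka of rank $n$, whose $r\geq1$ legs are constant simple poles. In particular $\deg\delta=r/n>0$. We begin with the Chern classes of the fibres of the $\Ecal_i$; see \cite{FYZ} for a statement of this kind in $\ell$-adic cohomology.

\begin{lem}\label{lem:flat}
Suppose the base is a smooth quasi-projective variety $Z$ over $K$. Then the bundle $\Ecal_{i-1}(x_i)/\Ecal_i$ of rank $n-1$ on $Z$ has total Chern class $(1+\xi_i)^{-1}$. In particular $\xi_i^n=0$.
\end{lem}
\begin{proof}
It suffices to show that $\ch_j(\Ecal_i|_{x\times Z})=0$ for $j>0$ and $x\in X(K)$. The bundles $\Ecal_i(\theta)$ differ from $\Ecal_0$ by classes pushed forward from constant sections, and these restrict to zero in the Grothendieck group of $x\times Z$. So $f(x)\coloneqq\ch_j(\Ecal_i(\theta)|_{x\times Z})$ is independent of $i$ and $\theta$. Being given by a correspondence, $f$ extends to a homomorphism $\Pic(X\times K)\to\CH^j(Z)$.

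The restriction of $\ltau\Ecal_0$ to $\tau x\times Z$ is the Frobenius pullback of $\Ecal_0|_{x\times Z}$. Hence $f(\tau x)=q^jf(x)$. On the other hand, the endomorphism of $\Pic(X\times K)$ induced by $x\mapsto\tau x$ is killed by an integral polynomial whose roots have absolute value $1$ or $\sqrt q$. So $f=0$.
\end{proof}

\begin{prop}\label{prop:euler}
Suppose the base is a quasi-projective variety $Y$, and the legs are pairwise distinct. Let $\Acal_0\subset\dots\subset\Acal_p$ be a degenerate $\delta'$-shtuka of rank $m\leq n$ over $Y$ with simple poles $x_1,\dots,x_p$, where $p\leq r$. Assume that $\delta'\geq\delta$ and $\delta'\neq\delta$. Then the top Chern class of
\[
\Ccal\coloneqq\bigoplus_{i=1}^p(\Acal_i/\Acal_{i-1})^{-1}\otimes\big(\Ecal_{i-1}(x_i)/\Ecal_i\big)
\]
annihilates $[Y]$.
\end{prop}
\begin{proof}
We may replace $Y$ by a finite surjective cover, or by a torsor under a vector bundle. In particular we may assume that $Y$ is affine, by Jouanolou's device \cite[Lemme~1.5]{Jouanolou}. We will construct a nowhere vanishing section of $\Ccal$ on a finite cover. Call a map $f$ \emph{equivariant} if $\varphi_\Ecal\circ\ltau f=f\circ\varphi_\Acal$.

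\emph{Step 1. At a geometric point of $Y$, an equivariant rational map $f\colon\Acal_0\dashrightarrow\Ecal_0$ that is regular and filtered over $R$ is zero.} Choose $w$ with $\sigma'_w>\sigma_w$. On the completions at $y_w$ we have $f=\Phi_{\Ecal,w}^{-j}\circ f\circ\Phi_{\Acal,w}^j$. So $f$ maps $\Acal_0$ into $\Ecal_0(-j(\sigma'_w-\sigma_w)y_w)$ for every $j$, and $f=0$.

\emph{Step 2. After a finite cover, there are a finite reduced $N\subset U$ disjoint from the legs, and an equivariant map $\bar f\colon\Acal_0|_{N\times Y}\to\Ecal_0|_{N\times Y}$ that is non-zero at every point of $Y$.} At a geometric point, the stable image of $\varphi_\Acal$ defines a non-zero subbundle of $\Acal_0$. On it, $\varphi_\Acal$ is an isomorphism over all but finitely many closed points $v$ of $X$. For such $v$, the map $\varphi_\Acal$ is not nilpotent on the restriction of $\Acal_0$ to $v$. This is an open condition on $Y$. So we can choose $N$ such that $\varphi_\Acal$ is nowhere nilpotent on $\Acal_0|_{N\times Y}$.

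Let $G\to Y$ be the scheme of maps $\Acal_0|_N\to\Ocal_N$ that intertwine $\varphi_\Acal$ and $\tau$. In local coordinates $z_j$, it is given by equations expressing each $z_j^q$ linearly in the coordinates. So it is finite and flat. The points of a geometric fibre form an $\Ocal_N$-module, which by Lang's theorem is non-zero and generated by $m$ elements. After a finite normal cover, all points of the geometric generic fibre extend to sections. By flatness, these sections exhaust every geometric fibre. Hence generators $g_1,\dots,g_m$ of the generic fibre have no common zero. After a finite \'etale cover, $\Ecal_0$ has a level structure over $N$, and we take $\bar f\coloneqq(g_1,\dots,g_m,0,\dots,0)$.

\emph{Step 3. Lifting $\bar f$.} Put $\Hcal\coloneqq\sHom(\Acal_0,\Ecal_0)$. Near $x_i$, a section of $\Hcal$ sends $\Acal_i$ into $\Ecal_{i-1}(x_i)$. This defines a surjection $\res\colon\Hcal\to\Ccal$, where the $i$th summand of $\Ccal$ is placed on $x_i\times Y$. Its kernel $\Hcal'$ consists of the maps that send $\Acal_p$ into $\Ecal_p$. Since $\Ecal_p\subset\Ecal_r$ and $\delta'\geq\delta$, we have a linear map
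\[
\Theta\colon\Hcal'\to\ltau\Hcal,\qquad f\mapsto\varphi_\Ecal^{-1}\circ f\circ\varphi_\Acal .
\]

Choose an effective divisor $N_0$ on $U$, disjoint from $N$ and the legs, such that $\Hcal'(N_0)$ has no $H^1$ on the fibres. Put $V_0\coloneqq H^0(\Hcal(N_0))$ and $V\coloneqq H^0(\Hcal(N_0+N))$. Trivialising $\Ocal(N_0+N)|_N$ over $\FF_q$, we get an exact sequence of projective $\Ocal(Y)$-modules
\[
0\to V_0\to V\to H^0(\Hcal|_{N\times Y})\to0.
\]
The map $\res\colon V_0\to\Ccal$ is surjective; let $\iota$ be a section. Consider the equation
\begin{equation}\label{eq:lift}
\ltau f=\Theta\big(f-\iota(\res f)\big)
\end{equation}
for lifts $f\in V$ of $\bar f$. Since $\bar f$ is equivariant, the difference of the two sides lies in $\ltau V_0$. The lifts form a torsor under $V_0$. In local coordinates $z_j$ on this torsor, \eqref{eq:lift} expresses each $z_j^q$ as an affine linear function of the coordinates. It therefore defines a finite flat cover of $Y$, and we may assume that it has a solution $f$.

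If $\res f$ vanished at a geometric point, then $f$ would be equivariant there, hence zero by Step~1. This is impossible because $f$ lifts $\bar f$. So $\res f$ is the required section of $\Ccal$.
\end{proof}

For $0<m<n$, define
\[
p_\delta(m)\coloneqq
\begin{cases}
m\deg\delta+1&\text{if }m\sigma_w\in\ZZ\text{ for all }w,\\
\sum_w\lceil m\sigma_w\rceil&\text{otherwise.}
\end{cases}
\]
In both cases there is a divisor $\delta'=\sum\sigma'_wy_w$ with $\sigma_w'\in\frac1m\ZZ$ such that
\begin{equation}\label{eq:rounding}
\delta'\geq\delta,\qquad\delta'\neq\delta,\qquad m\deg\delta'=p_\delta(m).
\end{equation}

\begin{thm}\label{thm:relations}
Suppose the base is a projective variety $Z$. The legs are allowed to coincide. Then $[Z]$ is annihilated by each $\xi_i^n$, and by
\[
\prod_{i\in P}\xi_i^{\,n-m}
\]
for every $0<m<n$ and every $P\subset\{1,\dots,r\}$ with $|P|=p_\delta(m)$.
\end{thm}
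\begin{proof}
Call legs $x\in U^r(K)$ \emph{generic} if they lie over the generic point of $U^r\times\Fb$. Let $\mathfrak a\subset\QQ[\xi_1,\dots,\xi_r]$ be the ideal of polynomials that vanish in $\CH^*(S)$ for every smooth quasi-projective variety $S$, over any algebraically closed $K$, and every $\delta$-shtuka over $S$ with constant generic simple poles. By Lemma~\ref{lem:flat}, $\xi_i^n\in\mathfrak a$.

Modifications at distinct points can be performed in any order, so $\mathfrak a$ is stable under permutations of the variables. Next we apply Drinfeld's partial Frobenius. The chain
\[
\Ecal_1\subset\dots\subset\Ecal_r\subset(\ltau\Ecal_1)(\delta)
\]
is a $\delta$-shtuka with generic legs $(x_2,\dots,x_r,\tau x_1)$ and Chern classes $(\xi_2,\dots,\xi_r,q\xi_1)$. So $\mathfrak a$ is stable under multiplying any one variable by $q$. Distinct monomials have distinct eigenvalues under these operations. Hence $\mathfrak a$ is spanned by monomials.

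Let $p\coloneqq p_\delta(m)\leq r$, and choose $\delta'$ as in \eqref{eq:rounding}. Let $T$ be given by Proposition~\ref{prop:test}. For $S$ as above, let $T_K$ be the fibre of $T$ over $(x_1,\dots,x_p)$. It is a base change of $T_\eta$. Apply Proposition~\ref{prop:euler} to the components of $T_K\times_KS$. By Lemma~\ref{lem:flat}, it gives
\[
\prod_{i=1}^p\Big(\sum_{j=0}^{n-1}u_i^j\,\xi_i^{n-1-j}\Big)\cap[T_K\times_KS]=0.
\]
Pushing forward to $S$, we find that $\mathfrak a$ contains the polynomial
\[
\sum_{\substack{0\leq j_1,\dots,j_p<n\\j_1+\dots+j_p=p(m-1)}}\Big(\int_{T_\eta}u_1^{j_1}\cdots u_p^{j_p}\Big)\prod_{i=1}^p\xi_i^{n-1-j_i}.
\]
The coefficient of $(\xi_1\cdots\xi_p)^{n-m}$ is non-zero by Proposition~\ref{prop:test}. So all the monomials in the statement lie in $\mathfrak a$.

Finally, let $Z$ be defined over $k$, with arbitrary legs $x$. After a finite \'etale cover, it maps to the fibre over $x$ of some $\Ucal_N$ as in Lemma~\ref{lem:ample}. After base change to $k$, the scheme $\Ucal_N$ is smooth over $(U\setminus N)^r\times k$. Elements of $\mathfrak a$ vanish on its geometric generic fibre, hence on its generic fibre. Specialise the legs one at a time \cite[\S20.3]{Fulton}. We conclude that they vanish on the smooth fibre over $x$, and therefore on $Z$.
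\end{proof}

\section{Dimensions of complete families}\label{sec-bounds}
Put
\[
\gamma(\delta)\coloneqq\sum_{m=1}^{n-1}\big(p_\delta(m)-1-m\deg\delta\big).
\]
This number depends only on the $\sigma_w$ modulo $\ZZ$.

\begin{prop}\label{prop:bound}
A complete family of $\delta$-shtukas of rank $n$ bounded by $\blambda$ has dimension at most $\langle\rho,\blambda\rangle+\gamma(\delta)$.
\end{prop}
\begin{proof}
Let $Z$ be the base. Suppose first that the legs are $r\geq1$ simple poles. By Lemma~\ref{lem:ample}, some linear combination of the $\xi_i$ has non-zero top self-intersection on $Z$. So some monomial $\prod\xi_i^{n-h_i}$ of degree $\dim Z$ has non-zero integral. By Theorem~\ref{thm:relations}, we have $1\leq h_i\leq n$ and
\begin{equation}\label{eq:count}
\#\{i:h_i\leq m\}<p_\delta(m)\quad(0<m<n),\qquad\dim Z=\sum_{m=1}^{n-1}\#\{i:h_i\leq m\}.
\end{equation}
As $\sum_mm\deg\delta=r(n-1)/2$, this gives $\dim Z\leq r(n-1)/2+\gamma(\delta)$.

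In general, we may replace the $\lambda_i$ by the generic relative positions, since this does not increase $\langle\rho,\blambda\rangle$. Fix one of the points $y_w$, and call it $y$. Given integers $a_i$, Lang's theorem provides a line bundle $\Ncal$, constant along $Z$, with $\Ncal(\sum a_ix_i)\cong(\ltau\Ncal)((\sum a_i)y)$. Tensor $\Ecal_i$ with $\Ncal(a_1x_1+\dots+a_ix_i)$. This adds $(a_i,\dots,a_i)$ to $\lambda_i$ and $(\sum a_i)y$ to $\delta$, and changes neither $\langle\rho,\blambda\rangle$ nor $\gamma(\delta)$. So we may assume that each $\lambda_i$ is a non-zero partition. Then $\Ecal_{i-1}\subset\Ecal_i$.

Refinements of all these inclusions into simple poles form a projective scheme over $Z$. Its geometric generic fibre is a product of Springer fibres of Jordan types $\lambda_i$. By \cite{Spaltenstein}, this fibre has dimension
\[
\sum_{i,j}(j-1)\lambda_{i,j}=\frac{\tilde r(n-1)}2-\langle\rho,\blambda\rangle,\qquad\tilde r\coloneqq\sum_i\deg\lambda_i.
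\]
Let $\widetilde Z$ be an irreducible component that dominates $Z$ with this relative dimension. Since shtukas have finite automorphism groups, $\widetilde Z$ carries a complete family with $\tilde r$ simple poles. The first case, applied to $\widetilde Z$, gives the result.
\end{proof}

\begin{thm}\label{thm:division}
A complete family of $\Dcal^\times$-shtukas bounded by $\blambda$, with legs in $U$, has dimension at most $\langle\rho,\blambda\rangle+g(D)$. For $s$ simple poles and $s$ simple zeros, the dimension is at most \eqref{eq:main}. The latter bound is attained for legs over pairwise distinct closed points, and it equals $s(n-1)+g(D)$ if $s\geq g(D)$.
\end{thm}
\begin{proof}
Take $\delta$ as in Example~\ref{exa:Morita}. Since $D$ is a division algebra, the least common denominator of the $\sigma_w$ is $n$. By \eqref{eq:ell}, we get $p_\delta(m)=\ell_m$ and $\gamma(\delta)=g(D)$. So the first assertion is Proposition~\ref{prop:bound}.

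Now let there be $s$ simple poles and $s$ simple zeros. Given $h_1,\dots,h_s$ and $k_1,\dots,k_s$ in $\{1,\dots,n\}$, put
\begin{equation}\label{eq:cm}
c_m\coloneqq\#\{i:h_i\leq m\}-\#\{j:k_j\leq m\}.
\end{equation}
The sequences obtained in this way are exactly those with $c_0=c_n=0$ and $\sum|c_m-c_{m-1}|\leq2s$.

For the upper bound, follow the proof of Proposition~\ref{prop:bound} with $a_i=0$ at the poles and $a_i=1$ at the zeros. Each zero becomes a leg of type $(1,\dots,1,0)$, and $p_\delta(m)$ becomes $sm+\ell_m$. The variety $\widetilde Z$ is a fibre product of $s$ full flag bundles of vector bundles of rank $n-1$ on $Z$. Take a monomial with non-zero integral on $\widetilde Z$. Pushforward along a flag bundle is alternating in the Chern roots. So the $n-1$ values of $h$ belonging to the $j$th zero are distinct, and they omit a single element $k_j$ of $\{1,\dots,n\}$. Let $h_1,\dots,h_s$ be the values at the original poles. The total number of values at most $m$ is then $sm+c_m$. Hence \eqref{eq:count} gives $c_m<\ell_m$ and
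\[
\dim Z=\sum_{m=1}^{n-1}(sm+c_m)-s\binom{n-1}2=s(n-1)+\sum_{m=1}^{n-1}c_m.
\]

Conversely, let the legs lie over distinct closed points. Let $(c_m)$ satisfy \eqref{eq:sequences}, and write it in the form \eqref{eq:cm}. In the fibre of $\Sht$, consider the closed locus where the $i$th pole has height at least $h_i$, and the $j$th zero has height at least $n+1-k_j$. It is non-empty by Construction~\ref{constr:isoclinic}. By Lemma~\ref{lem:hasse}(\ref{hasse:height}), it is locally cut out by $\sum(h_i-1)+\sum(n-k_j)$ equations. So it receives a quasi-finite map from an affine variety $S$ with
\[
\dim S\geq\sum_i(n-h_i)+\sum_j(k_j-1)=s(n-1)+\sum_{m=1}^{n-1}c_m.
\]

A $\varphi$-stable subspace of dimension $m$ forces $m\sigma_w\in\ZZ$ for all $w$, so the generic $\varphi$-space is irreducible. After shrinking $S$, there is therefore a cyclic section. Proposition~\ref{prop:extension} gives a degenerate $\delta$-shtuka over an alteration $T$ of a projective compactification of $S$. For $0<m<n$, its generic slopes satisfy
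\[
\sum_v\lceil\nu_{v,1}+\dots+\nu_{v,m}\rceil\geq\ell_m-\#\{i:h_i\leq m\}+\#\{j:k_j\leq m\}=\ell_m-c_m>0.
\]
By Lemma~\ref{lem:degrees}, the stable image of $\varphi$ has dimension $n$ at every point. Thus $T$ carries a complete family of $\delta$-shtukas of the required dimension.

For the last assertion, take $c_m=\ell_m-1\geq0$. Then $\sum|c_m-c_{m-1}|\leq2g(D)$.
\end{proof}

\begin{exa}
Let $n=3$, and let $D$ have invariant $1/3$ at six places. Then $(\ell_1,\ell_2)=(2,4)$ and $g(D)=4$. The fibres have dimension $4s$. For legs over distinct closed points, the largest complete families have dimension $4$ if $s=1$, dimension $7$ if $s=2$, and dimension $2s+4$ if $s\geq3$. For $s=2$, such a family is given by the divisor on which one of the poles has height at least $2$.
\end{exa}

\subsection{Pure Anderson motives}
Let $R=\{\infty\}$, so that $U=\Spec A$. A family of \emph{$A$-motives} of rank $n$ and characteristic $x\in U(k)$ over a $k$-variety $Z$ is a vector bundle $\Mcal$ of rank $n$ on $U\times Z$, with an isomorphism $\varphi\colon\ltau\Mcal\dashrightarrow\Mcal$ away from $x$. The \emph{Hodge type} is the relative position at $x$. A motive is \emph{pure} if it is isoclinic at $\infty$, and its characteristic is \emph{finite} if $x\in U(\Fb)$. We keep the sign convention of Definition~\ref{def:shtuka}. The opposite convention, which is customary for motives, leads to the same formula.

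\begin{thm}\label{thm:motives}
Let $\lambda$ be dominant of degree $d$. A complete family of pure $A$-motives of rank $n$, with Hodge type bounded by $\lambda$, has dimension at most $\langle\rho,\lambda\rangle-(n-\gcd(n,d))/2$. For every $x\in U(\Fb)$, there is a complete family of characteristic $x$ with exactly this dimension.
\end{thm}
\begin{proof}
Put $\delta\coloneqq(d/n)y_\infty$. Then $p_\delta(m)=\lfloor md/n\rfloor+1$, so
\[
\gamma(\delta)=-\sum_{m=1}^{n-1}[md/n]=-\frac{n-\gcd(n,d)}2.
\]
By Proposition~\ref{prop:bound}, the upper bound follows once we extend a given family $\Mcal$ to a $\delta$-shtuka over an alteration of its base $Z$.

At the geometric generic point, $\Phi_\infty$ is isoclinic of slope $d/n$. By the Dieudonn\'e--Manin classification, it is isomorphic to $\varpi^{d/n}$ times Frobenius on Laurent series in $\varpi^{1/n}$. So it shifts some full lattice chain by $d$ steps. Over a finite extension $K$ of the function field of $Z$, this extends $\Mcal_K$ to a $\delta$-shtuka with underlying bundle $\Ecal_{0,K}$.

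Embed $\Mcal$ as a subbundle of $(\Ocal_U\boxtimes\Ncal)^{\oplus b}$, for a line bundle $\Ncal$ on $Z$ and some $b$. For large $c$, we have $\Ecal_{0,K}\subset(\Ocal(c\infty)\boxtimes\Ncal)_K^{\oplus b}$. Over a normal alteration of $Z$, the quotient extends to a flat quotient. Its kernel $\Ecal_0$ is a vector bundle, which equals $\Mcal$ over $U$ because flat extensions are unique. After a further alteration the flags extend. Near $\infty$, both $\alpha$ and $\alpha^{-1}$ are regular and filtered in codimension one, hence everywhere. This gives the required $\delta$-shtuka.

Now let $x\in U(\Fb)$ lie over $v$. Construction~\ref{constr:isoclinic}, with one leg and $a_1=d$, gives a pure motive that is isoclinic at $v$. Consider the affine Deligne--Lusztig variety of lattices $M$ in its completion at $x$ such that $(M,\Phi_vM)$ has relative position $\lambda$. Since $\Phi_v$ is isoclinic of the right degree, this variety is non-empty \cite{KR}. By \cite{GHKR} and \cite[Theorem~1.1]{Viehmann}, its dimension is $\langle\rho,\lambda\rangle-\frac12(n-\operatorname{rk}J)$. Here $J$ is the automorphism group of $\Phi_v$, and $\operatorname{rk}J=\gcd(n,d)$ is its $F_v$-rank.

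Let $Z$ be the closure in the affine Grassmannian of a subvariety of this dimension. It is a projective variety. For $M\in Z$, replace the lattice of our motive at $\tau^jx$ by $\varphi^jM$, for $0\leq j<\deg v$. This gives a family of pure motives over $Z$ with Hodge type bounded by $\lambda$. An isomorphism between the members $M$ and $M'$ yields $g\in J(F_v)$ with $gM=M'$. Such elements lie in a compact subset of $J(F_v)$, because $Z$ is bounded, and the stabiliser of $M$ is open. So each isomorphism class occurs finitely often, and the family is complete.
\end{proof}

\end{document}
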